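\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\FPT}{\textnormal{FPT}}
\newcommand{\Wone}{\textnormal{W[1]}}
\newcommand{\collapse}{\ensuremath{\textnormal{co-NP}\subseteq\textnormal{NP}/\textnormal{poly}}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Oh}{\mathcal O}
\newcommand{\poly}{|I|^{\Oh(1)}}
\newcommand{\gen}{\textsc{Gen-RBSC-lines}}
\newcommand{\rbsc}{\textsc{RBSC-lines}}
\newcommand{\SC}{\textsc{Set Cover}}
\newcommand{\PLC}{\textsc{Point Line Cover}}
\newcommand{\MCC}{\textsc{Multicolored Clique}}

\title{Tight Multivariate Bounds for Geometric {\sc Red Blue Set Cover}}
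\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \gen\ we are given $b$ blue points, $r$ red points and $\ell$ lines in the plane. The task is to cover the blue points by at most $k_\ell$ of the lines while covering at most $k_r$ red points. Ashok, Kolay and Saurabh determined which combinations of these five parameters make the problem fixed-parameter tractable, and which give a polynomial kernel. We make their dichotomy quantitative.

For each tractable combination $\tau$ without a polynomial kernel, in particular for $\tau=k_\ell+k_r$, we prove that the factor $2^{\Oh(\tau\log\tau)}$ in the running time can be improved to $2^{o(\tau\log\tau)}$ \emph{if and only if} $\FPT=\Wone$. We also give an algorithm with parameter dependence $4^b(k_r+1)^{\min\{b,k_r\}}$. Unless $\FPT=\Wone$, its exponent is optimal up to a constant factor across all relative growth rates of $b$ and $k_r$. For the three minimal combinations with a polynomial kernel we find the optimal degree of compression, assuming that co-NP is not contained in NP/poly: it is $4$ for $k_\ell+r$, and $2$ for $b+r$ and for $\ell$. The optimal dependence on $k_\ell$ when $k_r=o(k_\ell)$ remains open.
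\end{abstract}

\section{Introduction}

Covering problems ask for a small subfamily of a given set family whose union contains prescribed elements. The basic one, \SC, is W[2]-hard when parameterized by the size of the solution. Geometry can change this. In \PLC\ the elements are points in the plane and the sets are lines. Since two lines share at most one point, a cover by $k$ lines can be found in time $k^{\Oh(k)}$ times a polynomial~\cite{LM}.

\subsection{Problems Studied, Context and Framework}

In {\sc Red Blue Set Cover}, introduced by Carr et al.~\cite{CDKM}, the blue elements must be covered and the red elements should be avoided. Ashok, Kolay and Saurabh~\cite{AKS} studied the following geometric version, which has a budget for the sets as well.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
{\sc Generalized Red Blue Set Cover with lines} (\gen)\\
{\bf Input:} Disjoint sets $R$ of $r$ red points and $B$ of $b$ blue points in the plane, a family $\F$ of $\ell$ lines, and integers $k_\ell\ge1$ and $k_r\ge0$.\\
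{\bf Question:} Can $B$ be covered by at most $k_\ell$ lines of $\F$ that together contain at most $k_r$ red points?
\end{minipage}}
\medskip

\noindent
We may assume $k_\ell\le\min\{b,\ell\}$ and $k_r\le r$. The problem without the budget $k_\ell$ is called \rbsc. We write $|I|$ for the length of the input.

Let $\Gamma=\{\ell,r,b,k_\ell,k_r\}$. The main theorem of~\cite{AKS} is a dichotomy over all $\Gamma'\subseteq\Gamma$, under the usual assumptions. \gen\ is \FPT\ parameterized by $\Gamma'$ exactly when $\Gamma'$ is contained in neither $\{k_\ell,b\}$ nor $\{r,k_r\}$.\footnote{Theorem 1.1 of the arXiv version has $\{r\}$ in place of $\{r,k_r\}$. The hardness proof given there covers $\{r,k_r\}$.} It has a polynomial kernel exactly when $\Gamma'$ contains $\{\ell\}$, $\{k_\ell,r\}$ or $\{b,r\}$.

The central algorithm of~\cite{AKS} takes time $k_\ell^{\Oh(k_\ell)}k_r^{\Oh(k_r)}\poly$. Its authors expected this to be tight, and they proposed ruling out the parameter dependences
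\begin{equation}\label{eq:proposed}
k_\ell^{o(k_\ell)}\,k_r^{\Oh(k_r)}\qquad\text{and}\qquad k_\ell^{\Oh(k_\ell)}\,k_r^{o(k_r)}.
\end{equation}
We know of no earlier lower bound matching this algorithm, even in terms of the sum $k_\ell+k_r$.

\medskip\noindent
{\bf Lower bounds on running times.}
Bounds of the form $2^{\Omega(k\log k)}$ have traditionally been derived from the Exponential Time Hypothesis~\cite{LMS}. Recent work refutes that hypothesis (see~\cite{Ring}), and we use neither it nor its negation. Molter~\cite{Molter} and Kundu et al.~\cite{After} obtain running time lower bounds from $\FPT\ne\Wone$, by reductions from {\sc Clique} in which the parameter may grow logarithmically with the graph. For several problems such a lower bound is known to be equivalent to $\FPT\neq\Wone$~\cite{Exact}. We work in this framework.

\medskip
We mention some related results. The fastest parameterized algorithm for \PLC\ known to us has dependence $(Ck/\log k)^k$~\cite{ABDN}. Kratsch, Philip and Ray~\cite{KPR} showed that its kernel with $k^2$ points is essentially optimal. Guillemot~\cite{Gui} proved compression lower bounds of the form $k^{d^2-\varepsilon}$, $d\ge3$, for \SC\ on abstract semi-ladder-free set systems. Fomin, Peng and Saurabh~\cite{FPS} beat the bound $2^n$ for covering $n$ points by lines and other objects, and also treat red-blue covering. Red-blue covering by axis-parallel objects is studied in~\cite{AA}.

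\subsection{Our Contributions}

Our main result refines the dichotomy. Where there is no polynomial kernel, it determines the running time. Where there is one, it determines how far an instance can be compressed.

\begin{theorem}\label{thm:main}
Let $\Gamma'\subseteq\Gamma$ be contained in neither $\{k_\ell,b\}$ nor $\{r,k_r\}$, let $\tau$ be the sum of the parameters in $\Gamma'$, and let $\varepsilon>0$.
\begin{enumerate}[(a)]
\item Suppose that $\Gamma'$ contains neither $\ell$ nor $r$. Then \gen\ can be solved in time $(16\tau)^{\tau}\poly$. It can be solved in time $2^{o(\tau\log\tau)}\poly$ if and only if $\FPT=\Wone$.
\item Suppose that $\Gamma'$ contains $r$ but neither $\ell$ nor $b$. Then \gen\ has a compression to $\Oh(\tau^4\log\tau)$ bits, and none to $\Oh(\tau^{4-\varepsilon})$ bits unless \collapse.
\item In all other cases it has a compression to $\Oh(\tau^2\log\tau)$ bits. If $\{\ell,b,r\}\not\subseteq\Gamma'$, it has none to $\Oh(\tau^{2-\varepsilon})$ bits unless \collapse.
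\end{enumerate}
\end{theorem}

Part (a) confirms that the algorithm of~\cite{AKS} is optimal in $k_\ell+k_r$, and does so under the weakest possible assumption. The lower bound holds even if every line contains one blue and two red points. The upper bounds in (b) and (c) are essentially those of~\cite{AKS}. In the case excluded from the lower bound in (c), $\tau$ already bounds the number of points and lines.

Next we let the parameters grow at different rates. Put
\[
\Phi(x,y)=x+\min\{x,y\}\log(y+1).
\]
Call a computable sequence $(x_i,y_i)_{i\ge1}$ of pairs of positive integers \emph{regular} if both coordinates are nondecreasing and unbounded, and $\Phi(x_{i+1},y_{i+1})=\Oh(\Phi(x_i,y_i))$. Examples are $(i,\lceil\log(i+1)\rceil)$, $(i,\lceil\sqrt i\,\rceil)$, $(i,i)$, $(i,i^2)$ and $(i,2^i)$.

\begin{theorem}\label{thm:range}
\gen\ can be solved in time
\[
4^b(k_r+1)^{\min\{b,k_r\}}\poly=2^{\Oh(\Phi(b,k_r))}\poly
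\]
and in time $16^{k_\ell}(k_\ell+k_r)^{k_\ell}\poly$. Let $(x_i,y_i)$ be any regular sequence. Unless $\FPT=\Wone$, no algorithm solves the instances with $k_\ell=b\le x_i$ and $k_r\le y_i$ in time $2^{o(\Phi(x_i,y_i))}\poly$.
\end{theorem}

So the first algorithm is optimal along every regular sequence. It is single-exponential in $b$ when $k_r=\Oh(b/\log b)$, where the bound of~\cite{AKS} is $b^{\Oh(b)}$. The second algorithm is optimal whenever $k_r=\Omega(k_\ell)$. Both work for every set system in which two sets share at most one element.

Since $(k_\ell+k_r)^{k_\ell}\le k_\ell^{k_\ell}e^{k_r}$, the second dependence in~\eqref{eq:proposed} is in fact achievable. (This can also be extracted from~\cite{AKS} by a more careful count.) We do not decide whether the first one is achievable; see Section~\ref{sec:conclusion}.

\subsection{Our methods and an overview of the main results}

As in~\cite{AKS}, our algorithms split a solution into components that share no red point, and grow each component from one of its lines. The saving comes from recording only the lines that reveal a new red point. Everything else is left to dynamic programming.

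For the lower bound we would like to represent the vertices of a graph by red points and its edges by lines. The obstacle is that a red point lies on at most $b$ useful lines, while a vertex may have $n$ neighbors. We therefore replace the edges at a vertex by a tree of lines, in which each path from the root to a leaf uses a fixed set of $q$ blue points in some order. Such a tree has room for $q!$ leaves, and a minimal solution can follow only one path to the end. Permutations are also the source of the factor $\log k$ in~\cite{LMS,Molter}. Putting more red points on each line extends the bound to large $k_r$.

For the converse, we divide a solution into a bounded number of small pieces in two ways. A division along the components counts the red points. A division by a cutting of the plane verifies that the blue points are covered. The pieces need only be checked in pairs, which gives an instance of {\sc Clique}.

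The quartic bound uses a gadget in which $\Oh(m)$ lines cover all but one point of an $m\times m$ grid. A further line, joining the uncovered points of two grids, can then test any relation on $[m]^4$.

\section{Preliminaries}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and coordinates are rational. For $\A\subseteq\F$, let $R(\A)$ and $B(\A)$ be the red and the blue points covered by $\A$. Two lines are \emph{adjacent} if they share a red point. This defines \emph{connected} families and the \emph{components} of a family. In an inclusion-minimal solution, every line has a blue point that lies on no other line of the solution.

An instance of \MCC\ is a graph $G$ on $n$ vertices, partitioned into independent sets $V_1,\dots,V_g$. The question is whether $G$ has a clique of size $g$. The problem is \Wone-complete with parameter $g$. We assume $n\ge g\ge4$ and write $\lambda=\lceil\log n\rceil$. A constraint satisfaction problem (CSP) with $g$ variables and binary constraints is an instance of this problem, with one vertex for each value of each variable.

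As usual, $o(\cdot)$ is effective: one can compute, from $\varepsilon$, a threshold beyond which the ratio is below $\varepsilon$. If computability is dropped from the definition of \FPT, our proofs work with the ordinary $o(\cdot)$. The following principle is standard; compare~\cite[Lemma 3.1]{Exact}.

\begin{prop}\label{prop:log}
Let a problem be solvable in time $2^{o(p(I))}\poly$. Suppose that from an instance of \MCC\ one can compute in polynomial time a list of instances of this problem, each equivalent to it, one of which has $p(I)\le f(g)\log n$ for a computable function $f$. Then $\FPT=\Wone$.
\end{prop}
\begin{proof}
Run the algorithm on all listed instances in parallel and return the first answer. On the promised instance, either $p(I)$ is below a computable function of $g$, or the exponent is at most $p(I)/f(g)\le\log n$.
\end{proof}

A line with more than $k_\ell$ blue points belongs to every solution. We may take it, delete its points and decrease the budgets. Repeating this gives the following.

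\begin{prop}[\cite{LM,AKS}]\label{prop:blue}
In polynomial time one can decide an instance, or reduce it to an equivalent one with $b\le k_\ell^2$ in which every line has a blue point. No parameter increases.
\end{prop}

A \emph{triangle} is an intersection of at most three closed half-planes that has nonempty interior. We need the cutting lemma.

\begin{prop}[\cite{CF}; see also {\cite[Chapter 4]{Mat}}]\label{prop:cut}
There is an integer $c_0$ such that, for any $k$ lines and any integer $h\ge1$, the plane can be covered by at most $c_0h^2$ triangles, the interior of each of which meets at most $k/h$ of the lines.
\end{prop}

\noindent
{\bf Lower bounds in kernelization.}
A \emph{compression} is a polynomial time many-one reduction to an arbitrary language, with output length bounded in terms of the parameter. Lower bounds for compressions apply in particular to kernels.

\begin{prop}\label{prop:comp}
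Unless \collapse, the following hold for every $\varepsilon>0$.
\begin{enumerate}[(i)]
\item {\sc Vertex Cover}~\cite{DvM} and {\sc Dominating Set}~\cite{JP} on $n$-vertex graphs have no compression to $\Oh(n^{2-\varepsilon})$ bits.
\item Suppose that any $t$ graphs on $s$ vertices can be turned in polynomial time into one instance of a problem, with parameter $\tau\le t^{1/a}s^{\Oh(1)}$, which is a yes-instance exactly if one of the graphs is $3$-colorable. Then that problem has no compression to $\Oh(\tau^{a-\varepsilon})$ bits~\cite[Theorem 6 of the arXiv version]{BJK}.
\end{enumerate}
\end{prop}

\noindent
{\bf Drawing instances.}
We describe our reductions combinatorially, and two lemmas supply the coordinates. A \emph{linked forest} over a set $B$ of colors consists of the following.
\begin{itemize}
\item A rooted forest. Its nodes at even depth are called red points, and its nodes at odd depth are called lines.
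\item A color for each line, such that lines next to the same red point have different colors.
\item A set of \emph{links}. A link is a pair of lines of different colors from different trees. Each link has its own further red point, its \emph{link point}, which is joined to its two lines.
\end{itemize}

\begin{lemma}\label{lem:forest}
Given a linked forest, one can place the colors as blue points, the red points, and the lines in the plane in polynomial time, so that each line contains exactly its color and the red points joined to it.
\end{lemma}
\begin{proof}
Place the blue points at $(1,1),\dots,(b,1)$. Process the red points of the forest from the roots downwards. On placing a point $p$, draw each child line through $p$ and its color. We maintain three conditions: drawn lines are non-vertical and have distinct slopes; placed points have exactly the prescribed incidences with drawn lines; and no other point of the plane is on three drawn lines.

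Call a point \emph{marked} if it is placed or lies on two drawn lines. Let $M$ be the parent line of $p$, or the $x$-axis if $p$ is a root. Choose an unmarked $p\in M$ on no drawn line other than $M$. For the color $\beta$ of each child, require also that the line $p\beta$ is non-vertical, has a new slope, and contains no marked point except $\beta$. Since $\beta\notin M$, each marked point and each forbidden direction excludes at most one position of $p$ for each $\beta$. Hence we can give $p$ a polynomially bounded integer abscissa. The new lines are distinct and meet each other only in $p$, so the three conditions persist.

The two lines of a link have no placed point in common. They therefore cross in a new point, which is on no third line. We put the link point there. In homogeneous integer coordinates, each step down the forest is a cross product with a vector of polynomially bounded integers. So all coordinates have polynomially many bits.
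\end{proof}

As an example, take an instance of \SC\ with universe $B$ and budget $k$. Make each set a root, with one child line for each of its elements, and put $k_\ell=b$ and $k_r=k$. This gives an equivalent instance of \gen\ in which $r$ is the number of sets. The reduction is from~\cite{AKS}, and we call it the \emph{star construction}.

The second lemma is dual to a construction in~\cite{KPR}. A \emph{crossing} is the intersection point of two of the lines.

\begin{lemma}\label{lem:generic}
In time polynomial in $N$ one can construct $N$ lines, no two parallel and no three concurrent, such that any three collinear crossings lie on one of the $N$ lines.
\end{lemma}
\begin{proof}
Suppose that $H_1,\dots,H_{i-1}$ are chosen. Forbid their crossings, and forbid every point in which some $H_j$ meets a line other than $H_j$ that passes through two crossings. Let $H_i$ be the line $y=ix+c$, where $c$ is the least positive integer for which it avoids these $\Oh(i^5)$ points. A line through two new crossings is $H_i$. A line through a new crossing $H_i\cap H_j$ and two old ones is $H_j$.
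\end{proof}

\section{Parameterizing by $b+k_r$}

In this section we prove the bounds in Theorem~\ref{thm:range} that involve $\Phi$.

\subsection{The algorithm}

We first list the possible red sets of a component.

\begin{lemma}\label{lem:list}
In time $2^b(k_r+1)^{\min\{b,k_r\}}\poly$ one can compute a list $\mathcal Q$ of subsets of $R$ that contains $R(\A)$ for every component $\A$ of every minimal solution.
\end{lemma}
\begin{proof}
A \emph{code} consists of a line $L_0\in\F$ and a partial function $\varphi\colon B\to[k_r]$ that is defined on at most $k_r$ points. There are at most $\ell\,2^b(k_r+1)^{\min\{b,k_r\}}$ codes.

To decode, start a sequence $Q$ with the red points of $L_0$. Run through the pairs $(i,x)\in[k_r]\times B$ in lexicographic order. If $\varphi(x)=i$, the sequence has an $i$th entry, and a line of $\F$ contains this entry and $x$, then append the red points of that line which are not yet in $Q$. The line is unique, and points are appended in input order. Let $\mathcal Q$ consist of the resulting sets.

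Let $\A$ be a component of a minimal solution. Choose distinct blue points $x_L\in L$ for $L\in\A$, and any $L_0\in\A$. We define $\varphi$ while running the same loop. At the pair $(i,x_L)$, if $L$ contains the $i$th entry of $Q$ and also a red point outside $Q$, then set $\varphi(x_L)=i$ and append the missing red points of $L$. This happens at most once for each $L$. It happens at most $k_r$ times in total, because $Q\subseteq R(\A)$ grows each time. So we have a code, and decoding reproduces $Q$.

If $Q$ has fewer than $i$ entries when round $i$ begins, it never grows again. Thus every entry of the final $Q$ is present throughout its own round. It follows that a line of $\A$ with one red point in the final $Q$ has all its red points there. Since $\A$ is connected, $Q=R(\A)$.
\end{proof}

\begin{theorem}\label{thm:algb}
\gen\ can be solved in time $4^b(k_r+1)^{\min\{b,k_r\}}\poly$.
\end{theorem}
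\begin{proof}
For $Q\in\mathcal Q$ and $Y\subseteq B$, let $c(Q,Y)$ be the least number of lines that cover $Y$ and have no red point outside $Q$, or $\infty$ if there are no such lines. For each $Q$, the usual dynamic program for \SC\ computes all these values in time $2^b\poly$. For $0\le j\le k_r$, put
\[
W[Y,j]=\min\{c(Q,Y): Q\in\mathcal Q,\ |Q|\le j\}.
\]
Let $T[\emptyset,j]=0$, and for $Y\neq\emptyset$ let
\[
T[Y,j]=\min\{W[Z,i]+T[Y\setminus Z,j-i] : \emptyset\ne Z\subseteq Y,\ 0\le i\le j\}.
\]
This table takes time $3^b\poly$. We accept if $T[B,k_r]\le k_\ell$.

If we accept, the union of the families used in the recurrence is a solution. Conversely, take a minimal solution and assign each blue point to a component that covers it. The red sets of the components are disjoint, and they belong to $\mathcal Q$. Using the components one at a time in the recurrence gives $T[B,k_r]\le k_\ell$.
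\end{proof}

\subsection{A matching lower bound}

The next lemma is our main reduction.

\begin{lemma}\label{lem:tree}
Let $G$ be an instance of \MCC. Let $2\le q\le n$ and $1\le d\le n$ satisfy $q!\,d^{q-1}\ge n$. In polynomial time one can construct an equivalent instance $I_{q,d}$ of \gen\ with
\[
k_\ell=b=g(g-1)q\qquad\text{and}\qquad k_r=bd-\binom g2+g\le bd,
\]
in which every line has one blue point and $d+1$ red points.
\end{lemma}
\begin{proof}
A \emph{word} is a sequence $c_1a_1c_2a_2\cdots a_{q-1}c_q$ in which $c_1,\dots,c_q$ is a permutation of $[q]$ and $a_1,\dots,a_{q-1}\in[d]$. There are $q!\,d^{q-1}$ words, so we can give each vertex $v$ its own word $w(v)$.

We define a linked forest with colors $(i,j,c)$, where $i,j\in[g]$ are distinct and $c\in[q]$. Each vertex $u$ has a root $p_u$. For $u\in V_i$ and $j\ne i$, we build \emph{branch $j$} below $p_u$, writing $p(u,j,\emptyset)=p_u$. Let $\sigma c$ range over the distinct prefixes of odd length of the words $w(v)$, where $v\in V_j$ is a neighbor of $u$.
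\begin{enumerate}
\item Create a line $L(u,j,\sigma c)$ with color $(i,j,c)$ and parent $p(u,j,\sigma)$.
\item If $\sigma c$ is not a whole word, give this line the $d$ children $p(u,j,\sigma ca)$, $a\in[d]$.
\item If $\sigma c$ is a whole word, call the line \emph{terminal} and give it $d-1$ children, which are leaves.
\end{enumerate}
For every edge $uv$ with $u\in V_i$ and $v\in V_j$, link $L(u,j,w(v))$ with $L(v,i,w(u))$. The letters $c_1,\dots,c_q$ of a word are distinct, so lines next to the same red point have different colors. Draw the instance by Lemma~\ref{lem:forest}. Every terminal line is in exactly one link, so every line has $d+1$ red points.

For an edge $uv$ as above, let $P_{uv}$ be the path that descends from $p_u$ to the link point of $uv$ and then ascends to $p_v$. It uses each color $(i,j,c)$ and each color $(j,i,c)$ exactly once.

Suppose that $G$ has a clique of size $g$. The lines on the paths $P_{uv}$ of its edges cover every blue point once. They cover $g$ roots. Each of the $b$ lines has $d$ red points besides its parent, and among these only the $\binom g2$ link points are counted twice. So exactly $k_r$ red points are covered.

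Conversely, take a minimal solution. It has exactly one line of each color. Let $J$ be the incidence graph of its $b$ lines and the red points they cover. Then
\[
|E(J)|-|V(J)|\ge b(d+1)-b-k_r=\binom g2-g.
\]
Repeatedly delete vertices of degree at most one, and let $J'$ be what remains. Such a deletion does not decrease the number of edges minus the number of vertices.

\begin{claim}
$J'$ is the union of the paths $P_{uv}$ over the edges of a subgraph $H$ of $G$, and $H$ has at most one edge between any two classes.
\end{claim}
\begin{proof}
Call the children of a node, and the link point of a terminal line, its \emph{lower neighbors}. Every node of the forest that lies in $J'$ has a lower neighbor in $J'$. So every descent in $J'$ can be continued until it reaches a link point.

Let $u\in V_i$. A descent from $p(u,j,\sigma)$ to a link point within branch $j$ uses every color $(i,j,c)$ for which $c$ is not among the $c$-letters of $\sigma$. There is at least one such color, and the solution has only one line of that color. Hence $p(u,j,\sigma)$ has at most one child from branch $j$ in $J'$. Likewise, a non-terminal line has at most one child in $J'$, since descents from two of its children would use a common color. The children of a terminal line have degree one and are not in $J'$.

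So every non-root node of the forest in $J'$ has exactly one lower neighbor in $J'$. Its degree is at least two, so its parent is in $J'$ too. A link point in $J'$ has both its lines in $J'$. Therefore $J'$ is a union of paths $P_{uv}$. Two such paths between the same two classes would have to use the same lines, as they use the same colors, and so they coincide.
\end{proof}

Take $H$ without isolated vertices. Its paths are internally disjoint, so
\[
|E(H)|-|V(H)|=|E(J')|-|V(J')|\ge\binom g2-g.
\]
If $H$ meets $g'$ classes, then $|E(H)|\le\binom{g'}2$ and $|V(H)|\ge g'$. Since $g\ge4$, we have $\binom{g'}2-g'<\binom g2-g$ for $0\le g'<g$. Hence $H$ has $g$ vertices and $\binom g2$ edges. It is the required clique.
\end{proof}

When $k_r$ is small, the first term of $\Phi$ dominates. Here we use the identifier technique of~\cite{DLS}.

\begin{lemma}\label{lem:ids}
From an instance $G$ of \MCC\ one can construct in polynomial time an equivalent instance $I_0$ of \gen\ with $k_\ell=b\le3g^2\lambda$ and $k_r\le g^2$.
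\end{lemma}
\begin{proof}
Give the vertices $u$ distinct $\lambda$-element sets $A_u\subseteq[2\lambda]$. We build an instance of \SC\ with budget $g+\binom g2$. It has an element for each class, an element for each pair of classes, and elements $(i,j,z)$ for $i\neq j$ and $z\in[2\lambda]$.

The set of a vertex $u\in V_i$ contains the element of $V_i$ and all $(i,j,z)$ with $z\in A_u$. The set of an edge $uv$, with $u\in V_i$ and $v\in V_j$, contains the element of this pair of classes, all $(i,j,z)$ with $z\notin A_u$, and all $(j,i,z)$ with $z\notin A_v$.

A cover within the budget picks one vertex per class and one edge per pair of classes. It covers all $(i,j,z)$ exactly if the edge picked for $\{i,j\}$ ends in the vertex picked for $i$. So such covers correspond to cliques. Now apply the star construction.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $(x_i,y_i)$ be regular. If an algorithm solves the instances with $k_\ell=b\le x_i$ and $k_r\le y_i$ in time $2^{o(\Phi(x_i,y_i))}\poly$, then $\FPT=\Wone$.
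\end{theorem}
\begin{proof}
Given $G$, list $I_0$ and all the at most $n^2$ instances $I_{q,d}$. We claim that whenever
\begin{equation}\label{eq:room}
x,y\ge32g^4\qquad\text{and}\qquad\Phi(x,y)\ge11g^2\lambda,
\end{equation}
some listed instance has $b\le x$ and $k_r\le y$.

If $x\ge3g^2\lambda$, take $I_0$. Otherwise $m=\min\{x,y\}$ satisfies $m\log(y+1)\ge8g^2\lambda$. Put $q=\lfloor m/g^2\rfloor\ge2$ and $d=\lfloor y/m\rfloor$. Then $g^2q\le x$ and $g^2qd\le y$. Also $q\ge m/(2g^2)$ and $qd\ge y/(4g^2)\ge\sqrt{y+1}$. Using $q!\ge q^{q/2}$, we get
\[
\log(q!\,d^{q-1})\ge\frac q2\log(qd)\ge\frac{m\log(y+1)}{8g^2}\ge\lambda.
\]
Lowering $q$ or $d$ to $n$, if it exceeds $n$, preserves $q!\,d^{q-1}\ge n$. Then $I_{q,d}$ proves the claim.

Let $i$ be the first index for which $(x_i,y_i)$ satisfies~\eqref{eq:room}. Either $i$ is the first index with $x_i,y_i\ge32g^4$, which is computable from $g$, or $\Phi(x_{i-1},y_{i-1})<11g^2\lambda$. By regularity, in both cases $\Phi(x_i,y_i)\le f(g)\log n$ for a computable $f$. Apply Proposition~\ref{prop:log}, where $p(I)$ is the least value $\Phi(x_j,y_j)$ with $b\le x_j$ and $k_r\le y_j$.
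\end{proof}

\section{Parameterizing by $k_\ell+k_r$}

Now there may be $k_\ell^2$ blue points, too many for a dynamic program over their subsets. We first remove most of them by branching. We then show that the exponent can be lowered if $\FPT=\Wone$.

\subsection{The algorithm}

The branching follows Langerman and Morin~\cite{LM}: a line is fixed only once two of its points are known.

\begin{theorem}\label{thm:algk}
In time $16^{k_\ell}(k_\ell+k_r)^{k_\ell}\poly$ one can decide \gen\ and find a solution if there is one.
\end{theorem}
\begin{proof}
A node of the search tree holds a family $\A$ of chosen lines and a set $X$ of pending blue points, with $|\A|+|X|\le k_\ell$. Both are empty at the root. If there is a blue point $p\notin B(\A)\cup X$, we fix one and branch over the following moves.
\begin{enumerate}
\item If $|\A|+|X|<k_\ell$, add $p$ to $X$.
\item Choose $x\in X$ such that a line $L\in\F$ contains $p$ and $x$. Add $L$ to $\A$ and remove $x$ from $X$.
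\end{enumerate}
If there is no such $p$, we apply Theorem~\ref{thm:algb} to the blue set $X$ and the red set $R\setminus R(\A)$, with budgets $k_\ell-|\A|$ and $k_r-|R(\A)|$. The node is rejected if the latter is negative. Any family found there, together with $\A$, is a solution.

Conversely, let $\Sol$ be a solution. We follow a branch on which $\A\subseteq\Sol$ and the points $x\in X$ are assigned to distinct lines $L_x\in\Sol\setminus\A$ containing them. Given $p$, choose $L\in\Sol$ through $p$, and note that $L\notin\A$. If $L=L_x$ for some $x$, make the second move with this $x$. Otherwise make the first move and set $L_p=L$. At the end, $\Sol\setminus\A$ solves the remaining instance.

A branch has at most $k_\ell$ moves of each kind. So at most $2^{2k_\ell+1}k_\ell^{\,j}$ nodes have $|\A|=j$. At such a node $|X|\le k_\ell-j$, and Theorem~\ref{thm:algb} takes time $4^{k_\ell}(k_r+1)^{k_\ell-j}\poly$. Summing over $j$ gives the bound.
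\end{proof}

\subsection{A faster algorithm if $\FPT=\Wone$}

Let $\tau=k_\ell+k_r$, where we may assume $\tau\ge2$. Apply Proposition~\ref{prop:blue}, so that $b\le\tau^2$ and every line has a blue point. The \emph{trace} of a line is the set of its blue points. There are at most $b+\binom b2\le\tau^4$ different traces.

Fix an integer $h\ge1$ and put $s=\lceil\tau/h\rceil$. A \emph{piece} is a family of one of the following two kinds.
\begin{enumerate}[(i)]
\item A connected family of at most $s$ lines that covers at most $k_r$ red points.
\item A family $F(\mathcal Y)$, where $\mathcal Y$ is a set of at most $s$ traces. Consider the families of at most $|\mathcal Y|$ lines that cover $\bigcup\mathcal Y$ and at most $k_r$ red points. If there are any, $F(\mathcal Y)$ is a fixed one with the fewest red points. In particular $F(\emptyset)=\emptyset$.
\end{enumerate}

\begin{lemma}\label{lem:pieces}
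All pieces can be listed in time $\tau^{\Oh(s)}\poly$. Every yes-instance has a solution that is a union of $5h$ pieces.
\end{lemma}
\begin{proof}
A piece of kind (i) is obtained from one line by repeatedly adding a line through a blue point and an already covered red point. Each step has at most $\tau^3$ choices. There are $\tau^{\Oh(s)}$ sets $\mathcal Y$. For each, Theorem~\ref{thm:algk} with red budgets $0,\dots,k_r$ finds $F(\mathcal Y)$ in time $\tau^{\Oh(s)}\poly$.

Take a minimal solution. It has at most $hs$ lines. In a component with $a>s$ lines, walk around a spanning tree and cut the walk into stretches of at most $s$ lines. This writes the component as a union of at most $\lceil2a/s\rceil\le3a/s$ pieces of kind (i). All such components together need at most $3h$ pieces.

Merge the other components into groups of at most $s$ lines for as long as possible. Any two of the final groups together have more than $s$ lines, so there are fewer than $2h$ groups. Replace each group by $F(\mathcal Y)$, where $\mathcal Y$ is the set of its traces. The replacement covers the blue points of the group, and has no more lines and no more red points than the group. The groups and the large components had pairwise disjoint red sets, so the result is still a solution. Pad with empty pieces.
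\end{proof}

A \emph{cell} is the set of blue points in an intersection of at most three closed half-planes. Half-planes cut out $\Oh(b^2)$ subsets of $B$. So there are $\tau^{\Oh(1)}$ cells, and they can be listed in polynomial time.

\begin{lemma}\label{lem:cells}
For every solution $\Sol$, the set $B$ is a union of $c_0h^2$ cells, each of which is covered by at most $s+6$ lines of $\Sol$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:cut} to $\Sol$, repeating triangles if necessary. For each triangle, take the at most $s$ lines of $\Sol$ that meet its interior and the at most three that contain a side. Take also one line of $\Sol$ for each corner that is blue. A line through a point of the triangle other than a corner meets the interior or contains a side. So the chosen lines cover all blue points in the triangle.
\end{proof}

\begin{theorem}\label{thm:converse}
If $\FPT=\Wone$, then \gen\ can be solved in time $2^{o(\tau\log\tau)}\poly$, where $\tau=k_\ell+k_r$.
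\end{theorem}
\begin{proof}
Guess nonnegative integers $\alpha_i,\rho_i$ for $i\in[5h]$, with $\sum\alpha_i\le k_\ell$ and $\sum\rho_i\le k_r$. Guess also cells $B_1,\dots,B_{c_0h^2}$ with union $B$. There are $\tau^{\Oh(h^2)}$ guesses. For each guess we form a CSP with two types of variables. All labels below are taken from $[5h]$.
\begin{itemize}
\item A value of $P_i$, for $i\in[5h]$, is a piece with a label on each of its lines and on each of its red points. At most $\alpha_i$ lines and at most $\rho_i$ red points may have label $i$.
\item A value of $C_a$, for $a\in[c_0h^2]$, is a set of at most $s+6$ traces that cover $B_a$, with a label on each trace.
\end{itemize}
The constraints are binary.
\begin{itemize}
\item A line or red point with label $j$ in $P_i$ must occur in $P_j$, and must have label $j$ there.
\item A trace with label $j$ in $C_a$ must be the trace of a line of $P_j$.
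\end{itemize}

Suppose that the CSP is satisfied, and let $\Sol$ be the union of the chosen pieces. Every line of $\Sol$ has label $j$ in $P_j$ for some $j$, and so does every point of $R(\Sol)$. Hence $\Sol$ respects both budgets. It covers every $B_a$ by the second type of constraint. So it is a solution.

Conversely, in a yes-instance take the solution and the pieces of Lemma~\ref{lem:pieces}. Take the cells that Lemma~\ref{lem:cells} gives for this solution, and the traces of the lines covering them. Label every line, red point and trace by the first piece in which it occurs. This satisfies the CSP of a suitable guess.

The CSP has $\Oh(h^2)$ variables. Its domains have size $\tau^{\Oh(s)}(5h)^{\Oh(\tau)}\poly$ and can be listed within such a bound, with absolute constants. If $\FPT=\Wone$, then \MCC\ is solvable in time $f(g)n^{\Oh(1)}$ for a computable $f$. The total time over all guesses is then at most
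\begin{equation}\label{eq:time}
2^{K_h\tau}\,\tau^{K\tau/h}\,|I|^{K},
\end{equation}
where $K$ is an absolute constant and $K_h$ is computable from $h$.

Run the algorithms for $h=1,\dots,\tau$ in parallel. Given $\varepsilon>0$, consider $h=\lceil2K/\varepsilon\rceil$. Once $\tau\ge h$ and $\log\tau\ge2K_h/\varepsilon$, the bound~\eqref{eq:time} is at most $2^{\varepsilon\tau\log\tau}|I|^K$.
\end{proof}

\section{Parameterizing by $k_\ell+r$, $b+r$ and $\ell$}

We turn to the parameters with a polynomial kernel. The upper bounds come from counting bits in the reduced instances of~\cite{AKS}.

\begin{lemma}\label{lem:upper}
\gen\ has a compression to $\Oh(\tau^2\log\tau)$ bits for $\tau=b+r$ and for $\tau=\ell$, and to $\Oh(\tau^4\log\tau)$ bits for $\tau=k_\ell+r$.
\end{lemma}
\begin{proof}
We output the budgets and the abstract set system. Let $N=b+r$. Every pair of points is on at most one line, so the sets with at least two points have total size at most $N^2$. There are at most $N$ different singletons. Thus $\Oh(N^2\log N)$ bits suffice. After Proposition~\ref{prop:blue} we have $N\le k_\ell^2+r$, which gives the bound for $k_\ell+r$.

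Dually, the points on at least two lines have at most $\ell^2$ incidences. A point on no line is deleted if it is red, and makes the answer no if it is blue. For the points on exactly one line, we record for each line whether it has such a blue point and how many such red points it has. These numbers and $k_r$ take $\Oh(\ell)$ bits each if $r\le2^\ell$. If $r>2^\ell$, trying all subfamilies takes polynomial time.
\end{proof}

For the lower bounds we first combine many instances into one CSP, indexing them by tuples as in~\cite{DM}.

\begin{lemma}\label{lem:csp}
Fix $a\ge2$. Given $t$ graphs on the vertex set $[s]$, $s\ge2$, one can construct in polynomial time a CSP that is satisfiable exactly if one of the graphs is $3$-colorable. It has $as$ variables, a domain of size $\Oh(t^{1/a})$, and $\Oh(s^2)$ constraints, each on $a$ distinct variables.
\end{lemma}
\begin{proof}
Let $m=\lceil t^{1/a}\rceil$ and index the graphs by $[m]^a$, with repetitions. Take variables $X_{i,v}$ for $i\in[a]$ and $v\in[s]$. A value is a pair consisting of an index in $[m]$ and a color in $[3]$. Variables with the same $i$ must have the same index, and variables with the same $v$ must have the same color. For all $v\ne w$, add a constraint on $X_{1,v},X_{2,w},\dots,X_{a,w}$: if $vw$ is an edge of the graph named by their indices, then $X_{1,v}$ and $X_{2,w}$ have different colors. Pad the shorter constraints with variables that they ignore. A satisfying assignment names one graph and colors it properly, and conversely.
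\end{proof}

\begin{theorem}\label{thm:quartic}
Unless \collapse, \gen\ has no compression to $\Oh(k_\ell^{4-\varepsilon})$ bits for any $\varepsilon>0$, even if $r=k_r=0$.
\end{theorem}
\begin{proof}
Consider a CSP with domain $D$ and $e$ constraints, each on four distinct variables. We build an equivalent instance with no red points and $k_\ell=e(4|D|+1)$. The theorem then follows from Lemma~\ref{lem:csp} with $a=4$ and Proposition~\ref{prop:comp}(ii).

Each constraint has four \emph{selectors}, one for each of its variables. Take enough lines from Lemma~\ref{lem:generic}. Designate a \emph{main line} $H_{\sigma,x}$ for each selector $\sigma$ and each $x\in D$. The other lines are auxiliary: each is used to define one point, and none belongs to $\F$. The blue points are the following crossings.
\begin{enumerate}
\item Each main line has an \emph{anchor}, where it crosses an auxiliary line.
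\item Each selector has a \emph{hub}, where two auxiliary lines cross.
\item A constraint with selectors $\sigma_1,\dots,\sigma_4$ has two \emph{grids}. They consist of the points $H_{\sigma_1,x}\cap H_{\sigma_2,y}$ and of the points $H_{\sigma_3,x}\cap H_{\sigma_4,y}$, for $x,y\in D$.
\item For distinct selectors $\sigma,\sigma'$ of the same variable and $x\ne y$, there is a \emph{consistency point} $H_{\sigma,x}\cap H_{\sigma',y}$.
\end{enumerate}
Besides the main lines, $\F$ has two kinds of lines. The \emph{spoke} $S_{\sigma,x}$ joins the anchor of $H_{\sigma,x}$ to the hub of $\sigma$. For each tuple $(x_1,\dots,x_4)$ allowed by a constraint, a \emph{test line} joins the grid points $H_{\sigma_1,x_1}\cap H_{\sigma_2,x_2}$ and $H_{\sigma_3,x_3}\cap H_{\sigma_4,x_4}$. By Lemma~\ref{lem:generic}, spokes and test lines contain no third blue point.

Suppose that the CSP has a satisfying assignment. For a selector $\sigma$ whose variable has value $x$, take $S_{\sigma,x}$ and all $H_{\sigma,y}$ with $y\ne x$. These lines cover everything except one point of each grid. One test line per constraint covers the rest.

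Conversely, take a solution. The anchors force it to contain at least $|D|$ of the main lines and spokes of each selector. Call a selector \emph{tight} if it contains exactly $|D|$ of them. For a tight selector $\sigma$, the solution has exactly one of $H_{\sigma,x}$ and $S_{\sigma,x}$ for each $x$. The hub requires a spoke, so some main line of $\sigma$ is missing.

The grids of a constraint can be covered only by its own main lines and test lines. Suppose that the solution has no test line of some constraint. Then each of its two grids has a selector that is not tight, since otherwise two missing main lines cross in an uncovered point. So this constraint uses at least $4|D|+2$ lines. A constraint with a test line uses at least $4|D|+1$. By the choice of $k_\ell$, every constraint therefore has exactly one test line, and all selectors are tight.

For each selector $\sigma$, choose $x_\sigma$ such that $H_{\sigma,x_\sigma}$ is missing. The consistency points force selectors of the same variable to receive the same value. In each constraint, the two grid points given by these values lie on the chosen test line. So the values satisfy the constraint.
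\end{proof}

\begin{theorem}\label{thm:quadratic}
Let $\tau$ be the sum of all parameters in $\Gamma$ except one of $\ell$, $b$, $r$. Unless \collapse, neither \gen\ nor \rbsc\ has a compression to $\Oh(\tau^{2-\varepsilon})$ bits for any $\varepsilon>0$.
\end{theorem}
\begin{proof}
Suppose that $\ell$ is omitted. Apply the star construction to {\sc Dominating Set} on an $n$-vertex graph. Then $\tau=\Oh(n)$, and Proposition~\ref{prop:comp}(i) applies.

Suppose that $b$ is omitted. Given an instance of {\sc Vertex Cover} with $n$ vertices and budget $k$, take a line from Lemma~\ref{lem:generic} for each vertex. For each edge, put a blue point on the corresponding crossing. Give each line a red point of its own, and set $k_\ell=k_r=k$. Solutions are exactly the vertex covers of size at most $k$, and again $\tau=\Oh(n)$.

Suppose that $r$ is omitted. Lemma~\ref{lem:csp} with $a=2$ gives an instance of \MCC\ with $g=2s$ and $n=\Oh(s\sqrt t)$. We use a variant of the \Wone-hardness reduction of~\cite{AKS}. For each $v\in V_i$, take a root with one child line of color $i$, and give this line $n-1-\deg(v)$ children. Link the lines of adjacent vertices, so that each line has $n$ red points. Put $k_\ell=b=g$ and $k_r=gn-\binom g2$. A choice of one line per color covers $gn-e$ red points, where $e$ is the number of edges among the chosen vertices. So the instances are equivalent. As $\tau=\Oh(s^2\sqrt t)$, Proposition~\ref{prop:comp}(ii) applies.

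In all three constructions, dropping the budget $k_\ell$ does not change the answer.
\end{proof}

\section{Multivariate complexity of \gen: Proofs of Theorems~\ref{thm:main} and~\ref{thm:range}}

Theorem~\ref{thm:range} is the combination of Theorems~\ref{thm:algb}, \ref{thm:lower} and~\ref{thm:algk}. We now prove Theorem~\ref{thm:main}.

In part (a), $\Gamma'$ is $\{k_\ell,k_r\}$, $\{b,k_r\}$ or $\{b,k_\ell,k_r\}$, and so $k_\ell+k_r\le\tau$. The upper bounds follow from Theorems~\ref{thm:algk} and~\ref{thm:converse}. For the remaining implication, take an instance of \MCC\ and the least $q$ with $q!\ge n$. Then $q^{q/2}\le q!\le n^2$, so $q\log q\le4\log n$. In the instance $I_{q,1}$ of Lemma~\ref{lem:tree}, every line has one blue and two red points, and $\tau\le3g^2q$. Hence $\tau\log\tau=\Oh(g^2\log g\cdot\log n)$. By Proposition~\ref{prop:log}, an algorithm with running time $2^{o(\tau\log\tau)}\poly$ implies $\FPT=\Wone$.

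In part (b), $\Gamma'$ is $\{k_\ell,r\}$ or $\{k_\ell,k_r,r\}$. The bounds are Lemma~\ref{lem:upper} and Theorem~\ref{thm:quartic}.

In part (c), $\Gamma'$ contains $\ell$, or both $b$ and $r$. The upper bound is Lemma~\ref{lem:upper}. If $\Gamma'$ misses one of $\ell,b,r$, then $\tau$ is at most one of the sums in Theorem~\ref{thm:quadratic}, which gives the lower bound. \qed

\section{Parameterized Landscape for {\sc Red Blue Set Cover with lines}}

By~\cite{AKS}, \rbsc\ is \FPT\ for every nonempty $\Gamma'\subseteq\{\ell,r,b,k_r\}$ other than $\{b\}$ and $\{k_r\}$. This dichotomy can be refined in the same way.

\begin{theorem}
Let $\Gamma'$ be such a set, let $\tau$ be the sum of its parameters, and let $\varepsilon>0$.
\begin{enumerate}[(a)]
\item If $\Gamma'=\{b,k_r\}$, then \rbsc\ can be solved in time $2^{\Oh(\tau\log\tau)}\poly$. It can be solved in time $2^{o(\tau\log\tau)}\poly$ if and only if $\FPT=\Wone$.
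\item If $\Gamma'$ is $\{r\}$ or $\{r,k_r\}$, it can be solved in time $2^{\tau}\poly$, and not in time $2^{o(\tau)}\poly$ unless $\FPT=\Wone$.
\item In all other cases it has a compression to $\Oh(\tau^2\log\tau)$ bits. If $\{\ell,b,r\}\not\subseteq\Gamma'$, it has none to $\Oh(\tau^{2-\varepsilon})$ bits unless \collapse.
\end{enumerate}
\end{theorem}
\begin{proof}
\rbsc\ is the case $k_\ell=b$ of \gen, and the instances $I_{q,1}$ are of this form. So (a) follows as in the previous section. Part (c) is Lemma~\ref{lem:upper} and Theorem~\ref{thm:quadratic}.

The algorithm in (b) tries all sets of red points~\cite{AKS}. The lower bound is a standard encoding. In an instance of \MCC, name the vertices of each class by strings of $\lambda$ bits. Take sets $S_{i,z,0}$ and $S_{i,z,1}$ for $i\in[g]$ and $z\in[\lambda]$, with an element that lies in just these two. A cover by $g\lambda$ sets then chooses one string for each class. For every two classes and every pair of strings that does not name an edge between them, add an element. Put it into the $2\lambda$ sets of these classes that disagree with the two strings. Covers by $g\lambda$ sets now correspond to cliques. The star construction gives $r+k_r=3g\lambda$, and Proposition~\ref{prop:log} applies.
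\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that the optimality of the $2^{\Oh(\tau\log\tau)}$ bound for $\tau=k_\ell+k_r$ is equivalent to $\FPT\ne\Wone$. We also determined the exponent of the running time as a function of $b$ and $k_r$, and the degree of compression for $k_\ell+r$, $b+r$ and $\ell$.

As a function of $k_\ell$ and $k_r$, our bounds match only when $k_r=\Omega(k_\ell)$. For unbounded $k_r=o(k_\ell)$, they leave the exponent between $k_\ell+k_r\log k_r$ and $k_\ell\log k_\ell$. In particular, it is open whether the dependence $k_\ell^{o(k_\ell)}k_r^{\Oh(k_r)}$ in~\eqref{eq:proposed} is achievable. By Theorem~\ref{thm:algb} it is achievable when every line has $o(\log k_\ell)$ blue points, because a yes-instance then has $b=o(k_\ell\log k_\ell)$. Achieving it in general would give a $k^{o(k)}$ algorithm for \PLC. We also leave open the optimal running times for the parameters with a polynomial kernel, and whether the sizes in Lemma~\ref{lem:upper} can be attained by kernels that output coordinates.

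\end{document}
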